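\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Fat}{Fat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
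\numberwithin{equation}{section}

\title{Herman rings on projective K3 surfaces: an explicit family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cao's theorem that a positive-entropy automorphism
of a real projective K3 surface can have its whole real locus inside two
invariant biannuli, on which it acts by Diophantine rotations. Our real
surfaces are defined by the single equation \(ax+by+\eps(z+w)=xyzw\) in four
complex numbers of modulus one. Smoothness, the two double covers, and the
real locus are all obtained by direct calculation, with no genericity
argument. Every Diophantine rotation vector occurs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For an automorphism \(T\) of a complex K3 surface \(X\), the \emph{Fatou set}
\(\Fat(T)\) consists of the points near which the family
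\(\{T^n:n\in\Z\}\) is equicontinuous. McMullen found non-projective K3
surfaces with automorphisms that have both positive entropy and a Siegel
disk \cite{McMullen}. He asked whether positive entropy is compatible with a
non-empty Fatou set when \(X\) is projective. This question and its real
variants also appear in Cantat's problem list \cite{Cantat}.

Moncet used KAM theory to produce two-dimensional Herman rings for
birational maps of a real rational surface \cite[Chapter~14]{Moncet}.
Cao \cite{Cao} recently obtained such rings for automorphisms of projective
K3 surfaces, along lines that he credits in part to a suggestion of Cantat.
This settled McMullen's question. The purpose of this paper is to give a
simpler proof of Cao's two main theorems.

\begin{maintheorem}[Cao]\label{thm:complex}
Some complex projective K3 surface has an automorphism \(T\) of positive
topological entropy whose Fatou set contains an invariant biannulus, on which
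\(T\) is holomorphically conjugate to a Diophantine rotation.
\end{maintheorem}

Here a \emph{biannulus} means a biholomorphic copy of a product of two
annuli. For \(r>0\) and \(\beta\in\R^2\), our models for the domain and the
map are
\[
\cA_r\coloneqq\{\zeta\in\C:e^{-r}<|\zeta|<e^r\}^2,
\qquad
R_\beta(\zeta_1,\zeta_2)\coloneqq(e^{i\beta_1}\zeta_1,e^{i\beta_2}\zeta_2).
\]

\begin{definition}[Diophantine vectors]
For \(\gamma>0\) and \(\tau\ge2\), we write
\(\alpha\in\operatorname{DC}(\gamma,\tau)\) if \(\alpha\in\R^2\) and
\[
\operatorname{dist}(k\cdot\alpha,2\pi\Z)\ge\gamma\|k\|_\infty^{-\tau}
\qquad\text{for all } k\in\Z^2\setminus\{0\}.
\]
A vector lying in one of these sets is called \emph{Diophantine}.
\end{definition}

The set \(\operatorname{DC}(\gamma,3)\) is non-empty for small \(\gamma\).
Indeed, the condition indexed by \(k\) removes a proportion at most
\(\gamma\|k\|_\infty^{-3}\) of \([0,2\pi]^2\), and
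\(\sum_k\|k\|_\infty^{-3}\) converges. The next statement therefore contains
\cite[Theorem~B]{Cao}, and it implies Theorem~\ref{thm:complex}.

\begin{maintheorem}\label{thm:real}
Let \(\alpha\in\R^2\) be any Diophantine vector. There is a smooth real
projective surface \(X_\R\) with an \(\R\)-automorphism \(T_\R\), whose
complexification \((X,T)\) is a K3 surface of Picard number
\(\rho(X)\ge4\) and satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\textup{\textbf{Real dynamics.}}
We have \(X_\R(\R)=M_0\sqcup M_1\), and there are real-analytic
diffeomorphisms \(j_{\ell,\R}\colon(\Sone)^2\to M_\ell\) with
\[
T_\R\circ j_{\ell,\R}=j_{\ell,\R}\circ R_{(-1)^\ell\alpha}
\qquad\text{for }\ell=0,1.
\]
In particular, \(T_\R\) has zero entropy on the real locus.
\item\textup{\textbf{Complex dynamics.}}
We have \(\htop(T)=\log(7+4\sqrt3)\).
\item\textup{\textbf{Invariant biannuli.}}
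For some \(r>0\), the maps \(j_{\ell,\R}\) extend to holomorphic embeddings
\(j_\ell\colon\cA_r\to X\) with
\(T\circ j_\ell=j_\ell\circ R_{(-1)^\ell\alpha}\). Their images
\(W_0,W_1\) are disjoint, and
\(X_\R(\R)\subset W_0\cup W_1\subset\Fat(T)\).
\end{enumerate}
\end{maintheorem}

We keep Cao's plan. The surface is an intersection of two divisors of
multidegree \((1,1,1,1)\) in \((\PP^1)^4\), and \(T\) is a product of two deck
involutions. Near a degenerate surface the real dynamics is close to a
rotation, and two parameters are used to cancel the correction term in
Herman's theorem.

What changes is the choice of surfaces. In \cite{Cao}, a reducible surface is
smoothed in a non-explicit direction of a \(32\)-dimensional space. This
requires three steps. A Zariski-open set of good parameters is obtained from
the fifteen penteract models of Bhargava--Ho--Kumar \cite{BHK}. A smoothing
direction is then found that works uniformly over some disk of rotation
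vectors. Finally, the real tori are continued by the implicit function
theorem. We need none of these steps, because in our family the good
parameters are given by explicit inequalities and the tori by explicit
formulas. For the same reason, \(\alpha\) is no longer confined to an
unspecified disk.

\medskip
\noindent\textbf{Sketch of the proof.}
Consider the equation
\begin{equation}\label{eq:intro}
ax+by+\eps(z+w)=xyzw,\qquad |x|=|y|=|z|=|w|=1.
\end{equation}
Suppose that \(a,b,1\) are the sides of a scalene triangle and that
\(\eps>0\) is small. Then \eqref{eq:intro} and its conjugate define a smooth
K3 surface, which is a double cover of \((\PP^1)^2\) through both \((y,w)\)
and \((x,z)\). When \(\eps=0\), the equation says that \(ax\), \(by\) and
\(xyzw\) form that triangle. Its two orientations give two tori. Reversing
the orientation with \((y,w)\) fixed turns \(x\) and \(z\) through twice two
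of the angles of the triangle. Reversing it again with \((x,z)\) fixed
returns to the first torus. So the limit of \(T\) is a rotation, and the
shape of the triangle supplies the two parameters that Herman's theorem asks
for.

The equation is modeled on the K3 surfaces of planar pentagons studied by
Cantat--Dujardin \cite[Section~3]{CD}. A solution of \eqref{eq:intro} gives
a pentagon with sides \(a,b,\eps,\eps,1\). Both the smoothness condition on
signed sums of the sides and the occurrence of two real tori are familiar
from that setting. The pentagon surfaces themselves have ten nodes. Taking
the fifth direction to be the product of the other four is what yields a
smooth complete intersection with finite projections.

Section~\ref{sec:kam} contains the analytic preliminaries.
Section~\ref{sec:k3} treats the complex surfaces and Section~\ref{sec:real}
their real loci. The theorems are deduced in Section~\ref{sec:proofs}.
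Beyond textbook facts, we use only Herman's theorem and the Gromov--Yomdin
theorem. Both are also used in \cite{Cao}, and no result of that paper is
assumed.

\medskip
\noindent\textbf{Notation and conventions.}
We write \(\PP^1=\C\cup\{\infty\}\) and give it the real structure
\(x\mapsto1/\bar x\), whose fixed set is the unit circle \(\Sone\). The
substitution \(x=(1+it)/(1-it)\) turns it into \(t\mapsto\bar t\). Let
\(\sigma\) be the product real structure on \((\PP^1)^4\). A
\(\sigma\)-invariant subvariety \(X\) is thus the complexification of a real
projective variety with real locus \(X\cap(\Sone)^4\), and an automorphism of
\(X\) is defined over \(\R\) when it commutes with \(\sigma\).

\section{Herman's theorem and holomorphic extension}\label{sec:kam}

Nothing in this section is new. We record the two analytic steps in the form
in which they will be applied.

\subsection{Diophantine rotations in families}

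Let \(\mathcal D\) be the group of real-analytic diffeomorphisms \(\Phi\) of
\(\R^2\) for which \(\Phi-\id\) is \((2\pi\Z)^2\)-periodic. The following is
Herman's version of the local conjugacy theorem of Arnold and Moser
\cite[Annexe, Th\'eor\`eme~2.2]{Herman}.

\begin{theorem}[Herman]\label{thm:herman}
Let \(\alpha\) be Diophantine. There are an integer \(q\), a
\(C^q\)-neighborhood \(\mathcal U\subset\mathcal D\) of the translation by
\(\alpha\), and a \(C^q\)-continuous map
\(\vartheta\colon\mathcal U\to\R^2\), such that each \(\Phi\in\mathcal U\)
admits a \(\Psi\in\mathcal D\) with
\begin{equation}\label{eq:herman}
\Phi(\Psi(u))=\Psi(u+\alpha)+\vartheta(\Phi)\qquad\text{for all }u\in\R^2.
\end{equation}
\end{theorem}

The next proof is the degree argument of \cite[Section~4.2]{Cao}, phrased as
a fixed point problem.

\begin{corollary}[Choice of the parameter]\label{cor:family}
Let \(\alpha\) be Diophantine, and let \(U\subset\R^2\times\R\) be an open
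ball centered at \((\alpha,0)\). For \((\beta,\eps)\in U\), let
\(f_{\beta,\eps}\) be a diffeomorphism of \((\Sone)^2\), jointly
real-analytic in the point and the parameters, with
\(f_{\beta,0}=R_\beta\). Then for every sufficiently small \(\eps\) there are
a vector \(\beta\) with \((\beta,\eps)\in U\) and a real-analytic
diffeomorphism \(\psi\) of \((\Sone)^2\) such that
\(f_{\beta,\eps}\circ\psi=\psi\circ R_\alpha\).
\end{corollary}

\begin{proof}
Lift the family to maps \(\Phi_{\beta,\eps}\in\mathcal D\) with
\(\Phi_{\beta,0}(u)=u+\beta\). After shrinking \(U\), the function
\(\Theta(\beta,\eps)\coloneqq\vartheta(\Phi_{\beta,\eps})\) is defined and
continuous. For \(\eps=0\) and \(\Psi=\id+h\), equation \eqref{eq:herman}
reads \(h(u)+\beta=h(u+\alpha)+\alpha+\Theta(\beta,0)\). Averaging over
\([0,2\pi]^2\) gives \(\Theta(\beta,0)=\beta-\alpha\).

Fix a small closed disk centered at \(\alpha\). The map
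\(\beta\mapsto\beta-\Theta(\beta,\eps)\) is the constant \(\alpha\) when
\(\eps=0\), so it sends the disk into itself when \(\eps\) is small. By
Brouwer's theorem it has a fixed point. There \(\Theta(\beta,\eps)=0\), and
the map \(\Psi\) in \eqref{eq:herman} descends to the required \(\psi\).
\end{proof}

\subsection{From an invariant torus to a biannulus}

The following argument is due to Moncet \cite{Moncet}; see also
\cite[Section~2.2]{Cao}.

\begin{lemma}[Extension of the conjugacy]\label{lem:extension}
Let \(T\) be an automorphism of a compact complex surface \(X\), and let
\(\pi\colon X\to(\PP^1)^2\) be holomorphic. Let
\(j_\R\colon(\Sone)^2\to X\) be a real-analytic map such that
\(\pi\circ j_\R\) is a diffeomorphism of \((\Sone)^2\) and
\(T\circ j_\R=j_\R\circ R_\alpha\). Then for all small \(r>0\), the map
\(j_\R\) extends to an open holomorphic embedding \(j\colon\cA_r\to X\) with
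\(T\circ j=j\circ R_\alpha\) and \(j(\cA_r)\subset\Fat(T)\).
\end{lemma}

\begin{proof}
A real-analytic map from \((\Sone)^2\) to a complex manifold extends
holomorphically to some \(\cA_r\), and a holomorphic map on \(\cA_r\) is
determined by its values on \((\Sone)^2\). Extend \(j_\R\) to \(j\), and
\((\pi\circ j_\R)^{-1}\) to \(\chi\). For small \(r\), uniqueness gives
\(\chi\circ\pi\circ j=\id\) and \(T\circ j=j\circ R_\alpha\) on \(\cA_r\).
The first identity shows that \(j\) is an injective local biholomorphism.
By the second, all iterates of \(T\) on \(j(\cA_r)\) have the form
\(j\circ R_\beta\circ j^{-1}\). These maps form a continuous action of a
compact torus, so they are locally equicontinuous.
\end{proof}

\section{An explicit family of K3 surfaces}\label{sec:k3}

\subsection{The equations and the two involutions}

For \(s=(a,b,c,d)\in\R^4\), put
\begin{equation}\label{eq:FG}
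\begin{aligned}
F&\coloneqq ax+by+cz+dw-xyzw,\\
G&\coloneqq a\,yzw+b\,xzw+c\,xyw+d\,xyz-1.
\end{aligned}
\end{equation}
We regard \(F\) and \(G\) as sections of \(L\coloneqq\cO(1,1,1,1)\) on
\(P\coloneqq(\PP^1)^4\), and we let \(X_s\) be their common zero scheme. The
inversion \(\iota(x,y,z,w)\coloneqq(1/x,1/y,1/z,1/w)\) exchanges the two
sections. As their coefficients are real, \(X_s\) is invariant under both
\(\iota\) and \(\sigma\). The equations are also unchanged when the variables
and the coefficients are permuted together. Write
\(\pi_{xz},\pi_{yw}\colon X_s\to(\PP^1)^2\) for the projections to the
indicated coordinates.

\begin{definition}[Admissible parameters]\label{dfn:admissible}
We call \(s\) \emph{admissible} if \(a,b,c,d>0\), if each of the triples
\((a,c,1)\) and \((b,d,1)\) has distinct entries, and if
\(\pm a\pm b\pm c\pm d\ne1\) for all choices of signs.
\end{definition}

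\begin{proposition}\label{prop:k3}
If \(s\) is admissible, then \(X_s\) is a smooth K3 surface, and \(\pi_{xz}\)
and \(\pi_{yw}\) are finite of degree two.
\end{proposition}

\begin{proof}
\textbf{Step 1: the fiber over \((x,z)=(0,\infty)\).}
Set \(x=0\) in \eqref{eq:FG} and take the coefficients of \(z\). With
\(y=y_1/y_0\) and \(w=w_1/w_0\), the equations become
\[
c\,y_0w_0=0,\qquad a\,y_1w_1=0.
\]
These two curves meet transversally in two points. Thus the fiber is finite,
and the differentials of the two equations are independent along it. By
symmetry, they are independent at every point of \(X_s\) that has one
coordinate \(0\) and another \(\infty\).

\smallskip\noindent\textbf{Step 2: smoothness.}
All other points lie in \(\C^4\) or in \(\iota(\C^4)\), so it suffices to
treat a point of \(X_s\cap\C^4\). Put \(m=xyzw\) and
\(\xi=x\partial_x+y\partial_y+z\partial_z+w\partial_w\). At such a point,
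\(\xi F=-3m\) and \(\xi G=3\). If \(\dd F\) and \(\dd G\) are dependent, we
must therefore have \(\dd F=-m\,\dd G\). Evaluating on \(x\partial_x\) gives
\[
ax-m=-m(1-a\,yzw).
\]
Hence \(x=m\,yzw\), and so \(x^2=m^2\). By symmetry, all four coordinates
equal \(\pm m\). Now \(G=0\) forces \(m\ne0\), and \(F=0\) gives
\(\pm a\pm b\pm c\pm d=1\), which is excluded.

\smallskip\noindent\textbf{Step 3: the projections.}
By symmetry we consider only \(\pi_{xz}\). In view of Step~1 and the
inversion \(\iota\), it suffices to show that the fiber over a point
\((x,z)\in\C^2\) is finite. With \(p=xz\), it is cut out by the two nonzero
forms of bidegree \((1,1)\)
\[
\begin{aligned}
F&=(ax+cz)+by+dw-p\,yw,\\
G&=-1+dp\,y+bp\,w+(az+cx)\,yw.
\end{aligned}
\]
If they share a curve, then they are proportional or they share a line of
one of the rulings.
\begin{itemize}
\item If \(G=\kappa F\) with \(\kappa\ne0\), then \(dp=\kappa b\) and
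\(bp=\kappa d\), so \(b^2=d^2\).
\item If both vanish on \(\{y=y_*\}\), then \(y_*\ne\infty\) because
\(b\ne0\). The coefficient of \(w\) in \(F\) gives \(py_*=d\). Setting
\(w=0\) in \(G\) gives \(dpy_*=1\). So \(d^2=1\).
\item If both vanish on \(\{w=w_*\}\), then \(b^2=1\) in the same way.
\end{itemize}
Each case is excluded. So every fiber is finite, of length
\((1,1)\cdot(1,1)=2\).

\smallskip\noindent\textbf{Step 4: the K3 property.}
Since \(K_P=L^{-2}\), adjunction shows that \(K_{X_s}\) is trivial. By the
K\"unneth formula, \(L^{-1}\) has no cohomology, and \(L^{-2}\) has
cohomology only in degree four. The Koszul resolution
\[
0\to L^{-2}\to(L^{-1})^{\oplus2}\to\cO_P\to\cO_{X_s}\to0
\]
then gives \(H^0(X_s,\cO_{X_s})=\C\) and \(H^1(X_s,\cO_{X_s})=0\).
\end{proof}

Let \(s\) be admissible. Each projection exhibits \(X_s\) as the
normalization of \((\PP^1)^2\) in a quadratic field extension. It is
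therefore the quotient by an involution of \(X_s\), whose orbits are the
fibers. Let \(A\) and \(B\) be the involutions belonging to \(\pi_{yw}\) and
\(\pi_{xz}\), respectively, and set
\[
T_s\coloneqq B\circ A.
\]
Since \(\sigma\) maps fibers to fibers, it commutes with \(A\) and \(B\).
Thus \(T_s\) is defined over \(\R\).

\subsection{The Picard number and the entropy}

The Gromov--Yomdin theorem \cite{Gromov,Yomdin} states that the topological
entropy of an automorphism of a compact K\"ahler surface is the logarithm of
its spectral radius on \(H^{1,1}\). The calculation below is that of
\cite[Section~3.2]{Cao}, restricted to an invariant plane. On this plane it
coincides with the classical one for Wehler surfaces \cite{Silverman}.

\begin{proposition}\label{prop:entropy}
If \(s\) is admissible, then \(\rho(X_s)\ge4\) and
\(\htop(T_s)=\log(7+4\sqrt3)\).
\end{proposition}

\begin{proof}
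Let \(H_x,H_y,H_z,H_w\) be the pullbacks of a point under the four
coordinates. Intersecting with \(L^2\) in \(P\) gives \(H_i^2=0\), and
\(H_i\cdot H_j=2\) for \(i\ne j\). This matrix is nonsingular, so
\(\rho(X_s)\ge4\).

Put \(D=H_x+H_z\) and \(E=H_y+H_w\). As \(D\cdot H_y=D\cdot H_w=4\), the
class \((\pi_{yw})_*D\) has bidegree \((4,4)\). Hence
\(D+A^*D=\pi_{yw}^*(\pi_{yw})_*D=4E\). Together with the same argument for
\(B\), this gives
\[
A^*D=4E-D,\quad A^*E=E,\qquad B^*D=D,\quad B^*E=4D-E.
\]
So \(T_s^*=A^*B^*\) sends \(D\) to \(4E-D\) and \(E\) to \(15E-4D\). On the
plane spanned by \(D\) and \(E\), it has trace \(14\) and determinant \(1\),
hence eigenvalues \(7\pm4\sqrt3\). This plane contains the ample class
\(D+E\). By the Hodge index theorem, its orthogonal complement in
\(H^{1,1}(X_s,\R)\) is negative definite, so the other eigenvalues have
modulus one.
\end{proof}

\section{Real tori with prescribed rotation}\label{sec:real}

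We now let \(c=d=\eps\) be small, and we parametrize \((a,b)\) by the angles
of a triangle. For \(\beta\) in
\[
\Delta\coloneqq\{\beta\in\R^2:\beta_1>0,\ \beta_2>0,\ \beta_1+\beta_2<2\pi\},
\]
consider the triangle with sides \(1,b,a\) in which the angles opposite the
sides \(1\) and \(b\) are \(\beta_1/2\) and \(\beta_2/2\). Thus we set
\[
a=\frac{\sin\bigl((\beta_1+\beta_2)/2\bigr)}{\sin(\beta_1/2)},
\qquad
b=\frac{\sin(\beta_2/2)}{\sin(\beta_1/2)},
\qquad
s(\beta,\eps)\coloneqq(a,b,\eps,\eps).
\]
The triangle inequalities read
\begin{equation}\label{eq:triangle}
|a-b|<1<a+b.
\end{equation}

\begin{theorem}[Prescribed rotation]\label{thm:rotation}
Let \(\alpha\in\Delta\) be Diophantine. For every sufficiently small
\(\eps>0\), there is a \(\beta\in\Delta\) such that \(s=s(\beta,\eps)\) is
admissible and \((X_s,T_s)\) has property \textup{(i)} of
Theorem~\ref{thm:real}. Moreover, \(\pi_{xz}\) maps each \(M_\ell\)
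diffeomorphically onto \((\Sone)^2\).
\end{theorem}

\subsection{Solving for the real locus}

On \((\Sone)^4\) we have \(G=xyzw\,\overline F\). So for every
\((\beta,\eps)\), admissible or not, the real locus of
\(X_{s(\beta,\eps)}\) is the solution set of \eqref{eq:intro}. For
\(\ell=0,1\), let \(M_\ell\) be the set of solutions with
\((-1)^\ell\im(x/y)>0\).

\begin{lemma}[The two graphs]\label{lem:graphs}
Let \(\alpha\in\Delta\). For \((\beta,\eps)\) near \((\alpha,0)\), the real
locus is \(M_0\sqcup M_1\), and both \(\pi_{xz}\) and \(\pi_{yw}\) map each
\(M_\ell\) bijectively onto \((\Sone)^2\). The four inverse maps are jointly
real-analytic in the point and the parameters.
\end{lemma}

\begin{proof}
Fix \((x,z)\in(\Sone)^2\) and put \(v=ax+\eps z\). For \(|y|=1\) and
\(|\eps|<1\), the equation is equivalent to
\begin{equation}\label{eq:w}
w=\frac{v+by}{xyz-\eps}.
\end{equation}
Expanding \(|v+by|^2=|xyz-\eps|^2\), we see that \(|w|=1\) if and only if
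\(\re(Ky)=N\), where
\[
K\coloneqq2(b\bar v+\eps xz),\qquad N\coloneqq1+\eps^2-b^2-|v|^2.
\]
For \(\eps=0\) we have \(K=2ab/x\) and \(N=1-a^2-b^2\), so \(|N|<|K|\) by
\eqref{eq:triangle}. By compactness of \((\Sone)^2\), this inequality holds
for all \((x,z)\) when \((\beta,\eps)\) is near \((\alpha,0)\). The line
\(\re(Ky)=N\) then meets \(\Sone\) in exactly two points:
\begin{equation}\label{eq:y}
y=\frac{N-(-1)^\ell\,i\sqrt{|K|^2-N^2}}{K},\qquad\ell=0,1.
\end{equation}
They satisfy \((-1)^\ell\im(x/y)>0\) for \(\eps=0\), and hence for nearby
parameters. Thus \eqref{eq:y} and \eqref{eq:w} give the inverse of
\(\pi_{xz}|_{M_\ell}\), and these formulas are real-analytic. Exchanging
\((x,z,a)\) with \((y,w,b)\) preserves \eqref{eq:intro} and
\eqref{eq:triangle} and swaps \(M_0\) with \(M_1\). This gives the statement
for \(\pi_{yw}\).
\end{proof}

In particular, each \(M_\ell\) is a real-analytic torus, on which both
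projections are real-analytic diffeomorphisms. We obtain a real-analytic
family of diffeomorphisms of \((\Sone)^2\):
\begin{equation}\label{eq:f}
f_{\beta,\eps}\coloneqq
\pi_{xz}\circ(\pi_{yw}|_{M_1})^{-1}\circ\pi_{yw}\circ(\pi_{xz}|_{M_0})^{-1}.
\end{equation}
This map records the change in \((x,z)\) as one passes from \(M_0\) to
\(M_1\) with \((y,w)\) fixed.

\subsection{The limiting rotation and the choice of the triangle}

\begin{lemma}[The limiting rotation]\label{lem:limit}
We have \(f_{\beta,0}=R_\beta\).
\end{lemma}

\begin{proof}
For \(\eps=0\), the equation \(G=0\) can be written as
\[
a+b\,\frac xy=\frac1{yzw}.
\]
So \(0\), \(a\) and \(1/(yzw)\) are the vertices of a triangle with sides
\(a,b,1\). Its angle at the vertex \(a\) is \(\beta_1/2\), and its angle at
\(0\) is \(\beta_2/2\). The third vertex lies above the real axis on \(M_0\)
and below it on \(M_1\). Therefore
\[
\Bigl(-\frac xy,\ yzw\Bigr)=
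\begin{cases}
(e^{-i\beta_1/2},\,e^{-i\beta_2/2})&\text{on }M_0,\\
(e^{i\beta_1/2},\,e^{i\beta_2/2})&\text{on }M_1.
\end{cases}
\]
Passing from \(M_0\) to \(M_1\) with \((y,w)\) fixed thus multiplies \(x\) by
\(e^{i\beta_1}\) and \(z\) by \(e^{i\beta_2}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Since \(\alpha\) is Diophantine, we have \(\alpha_1\ne\alpha_2\) and
\(2\alpha_1+\alpha_2\ne2\pi\). In the triangle attached to \(\alpha\), the
angle \(\alpha_1/2\) therefore differs from the other two, so \(a\ne1\) and
\(b\ne1\). Also \(\pm a\pm b\ne1\) by \eqref{eq:triangle}. Hence there is a
ball \(U\) centered at \((\alpha,0)\) such that \(s(\beta,\eps)\) is
admissible for all \((\beta,\eps)\in U\) with \(\eps>0\). Shrink \(U\) so
that Lemma~\ref{lem:graphs} applies on it.

Let \(\eps>0\) be small. Lemma~\ref{lem:limit} and
Corollary~\ref{cor:family} give \(\beta\) and \(\psi\) with
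\((\beta,\eps)\in U\) and \(f_{\beta,\eps}\circ\psi=\psi\circ R_\alpha\). Put
\(s=s(\beta,\eps)\). For either projection, a fiber over \((\Sone)^2\)
consists of one point of \(M_0\) and one point of \(M_1\). So \(A\) and \(B\)
exchange the two tori, and \(T_s\) preserves each of them. Since
\(\pi_{xz}\circ B=\pi_{xz}\), formula \eqref{eq:f} gives
\[
\pi_{xz}\circ T_s=\pi_{xz}\circ A=f_{\beta,\eps}\circ\pi_{xz}
\qquad\text{on }M_0.
\]
Thus \(j_{0,\R}\coloneqq(\pi_{xz}|_{M_0})^{-1}\circ\psi\) satisfies
\(T_s\circ j_{0,\R}=j_{0,\R}\circ R_\alpha\). Finally,
\(T_s\circ A=B=A\circ T_s^{-1}\), so \(j_{1,\R}\coloneqq A\circ j_{0,\R}\)
satisfies \(T_s\circ j_{1,\R}=j_{1,\R}\circ R_{-\alpha}\). The entropy on the
real locus vanishes because rotations are isometries.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:complex} and~\ref{thm:real}]
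Let \(\alpha\) be Diophantine. None of \(\alpha_1\), \(\alpha_2\) and
\(\alpha_1+\alpha_2\) lies in \(2\pi\Z\). So one of \(\pm\alpha\) is
congruent modulo \((2\pi\Z)^2\) to a point of \(\Delta\). Replacing
\(\alpha\) by \(-\alpha\) only exchanges the labels \(\ell=0,1\) in
Theorem~\ref{thm:real}, so we may assume that \(\alpha\in\Delta\).

Take \(s\) from Theorem~\ref{thm:rotation} and put \((X,T)=(X_s,T_s)\). By
Section~\ref{sec:k3}, this pair is defined over \(\R\), the surface \(X\) is
a projective K3 surface with \(\rho(X)\ge4\), and property~(ii) holds.
Theorem~\ref{thm:rotation} gives property~(i). Apply
Lemma~\ref{lem:extension} with \(\pi=\pi_{xz}\) to \(j_{0,\R}\) and
\(j_{1,\R}\), with the vectors \(\alpha\) and \(-\alpha\). Since \(M_0\) and
\(M_1\) are disjoint compact sets, the images of the two extensions are
disjoint for small \(r\). This is property~(iii), and Theorem~\ref{thm:real}
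is proved. The biannulus \(W_0\) gives Theorem~\ref{thm:complex}.
\end{proof}

\end{document}
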